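\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.4cm,right=2.8cm,top=2.5cm,bottom=2.4cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Prad}{\Phi^{k}_{0,\mathrm{rad}}(B)}

\title[The threshold for a supercritical $k$-Hessian inequality]{The exact range of existence of extremal functions for a supercritical $k$-Hessian inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Sobolev-type inequality with exponent $k^*+|x|^\alpha$ for radial $k$-admissible functions on the unit ball of $\mathbb{R}^N$. We prove that there is a finite number $\alpha_*>(N-2k)/k$ such that an extremal function exists if and only if $0<\alpha\le\alpha_*$. For $\alpha\ge\alpha_*$ the best constant is that of the critical inequality. This is new even for the Laplacian. We estimate $\alpha_*$ and find its growth as $N\to\infty$. For the related $k$-Hessian equation we obtain a threshold for ground states, multiplicity, and nonexistence of radial solutions for large $\alpha$. If $N\le 3k$, we show that there is also a single threshold for radial solvability.
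\end{abstract}
\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\mathbb{R}^N$, $N\ge3$. The exponent $2^*=2N/(N-2)$ in the Sobolev embedding of $H^1_0(B)$ cannot be increased, and the best constant is not attained. For radial functions, both facts change if the exponent is allowed to grow away from the origin. Indeed, do \'O, Ruf and Ubilla \cite{DRU} proved that
\begin{equation}\label{DRU}
\sup\left\{\int_B|u|^{2^*+|x|^\alpha}\ud x\;\Big|\; u\in H^1_{0,\mathrm{rad}}(B),\ \|\nabla u\|_{L^2(B)}=1\right\}<\infty
\end{equation}
for every $\alpha>0$, and that the supremum is attained if $\alpha<\min\{N/2,N-2\}$. Ng\^o and Nguyen \cite{NN} treated higher order spaces and enlarged this range to $\alpha\le N-2$. They also showed that \eqref{DRU} tends to the Sobolev constant as $\alpha\to\infty$, and raised the questions of nonexistence of extremals for large $\alpha$ and of monotonicity in $\alpha$. Variants with logarithmic terms and on manifolds can be found in \cite{OS,DLP}.

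For $1\le k<N/2$, let $F_k[u]$ be the $k$-th elementary symmetric function of the eigenvalues of $D^2u$. A function $u\in C^2(B)\cap C(\overline B)$ is $k$-admissible if $F_j[u]\ge0$ for $1\le j\le k$, see \cite{CNS}. We write $\Prad$ for the set of radial $k$-admissible functions vanishing on $\partial B$, and put
\[
\|u\|_{\Phi^k_0}=\left(\int_B(-u)F_k[u]\ud x\right)^{\frac1{k+1}},\qquad k^*=\frac{N(k+1)}{N-2k},\qquad m=\frac{N-2k}{k}.
\]
Here $k^*$ is the critical exponent of the Hessian Sobolev inequality \cite{Wang}. De Oliveira and Ubilla \cite{OU} showed that
\begin{equation}\label{U}
\U_{k,N,\alpha}=\sup\left\{\int_B|u|^{k^*+|x|^\alpha}\ud x\;\Big|\; u\in\Prad,\ \|u\|_{\Phi^k_0}=1\right\}
\end{equation}
is finite for all $\alpha>0$ and is attained for $0<\alpha<m$. To our knowledge, attainability has not been decided for any $\alpha>m$, even when $k=1$.

Let $\U_{k,N}$ denote the supremum \eqref{U} with the constant exponent $k^*$. Our main result covers the whole range of $\alpha$.

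\begin{theorem}\label{thm1}
Let $1\le k<N/2$. There is a number $\alpha_*=\alpha_*(k,N)\in(m,\infty)$ such that
\[
\U_{k,N,\alpha}\ \text{is attained if and only if}\ \ 0<\alpha\le\alpha_*.
\]
Moreover, $\alpha\mapsto\U_{k,N,\alpha}$ is strictly decreasing on $(0,\alpha_*]$, and $\U_{k,N,\alpha}=\U_{k,N}$ for all $\alpha\ge\alpha_*$.
\end{theorem}

For $k=1$ the same statement holds for \eqref{DRU}, see Proposition~\ref{prop}. This answers both questions of \cite{NN} in the first order case. Note that the value $m$, which arises from the expansion of concentrating test functions, is never the threshold. We have no closed formula for $\alpha_*$. The next result shows that it is close to $m$ in dimension three and very far from $m$ in high dimensions. We denote by $\omega_{N-1}$ the area of the unit sphere and set
\[
\bar c=\frac1m\left(\frac{\omega_{N-1}}{N}\binom Nk\right)^{-1/k},\qquad \vartheta=\frac{k}{k+(k+1)(1+N/m)},\qquad T=\max\{1,\bar c\}^{\vartheta}.
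\]

\begin{theorem}\label{thm2}
We have $\alpha_*(k,N)<m(1+T+T\log T)$. In addition,
\[
1.040<\alpha_*(1,3)<1.042,\qquad\text{and}\qquad
\lim_{N\to\infty}\frac{\log\alpha_*(k,N)}{N\log N}=\frac1{2(k^2+3k+1)}\quad\text{for each }k.
\]
\end{theorem}

We also study the equation
\begin{equation}\label{P}
F_k[u]=(-u)^{k^*+|x|^\alpha-1}\ \text{ and }\ u<0\ \text{ in }B,\qquad u=0\ \text{ on }\partial B.
\end{equation}
By a solution we always mean one in $\Prad$. Solutions are known to exist for $\alpha<m$ by \cite{OU}, which improved \cite{ODU}, and for $\alpha=m$ if $k=1$ by \cite{NN}. We call a solution $u$ a \emph{ground state} if
\[
\mathcal I(u)=\inf_{0\ne v\in\Prad}\ \max_{\tau>0}\mathcal I(\tau v),\qquad\text{where}\quad
\mathcal I(v)=\frac{\|v\|^{k+1}_{\Phi^k_0}}{k+1}-\int_B\frac{|v|^{k^*+|x|^\alpha}}{k^*+|x|^\alpha}\ud x .
\]

\begin{theorem}\label{thm3}
Let $1\le k<N/2$. There are numbers $m<\alpha_0\le\alpha^\sharp<\infty$ with the following properties.
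\begin{enumerate}
\item[(a)] Problem \eqref{P} has a ground state if and only if $0<\alpha\le\alpha_0$.
\item[(b)] It has at least two solutions if $m<\alpha<\alpha_0$.
\item[(c)] It has a solution if $\alpha=\alpha^\sharp$, and none if $\alpha>\alpha^\sharp$.
\item[(d)] If $N\le3k$, then $\alpha^\sharp<1.06\,m$ and there are at least two solutions for $m<\alpha<\alpha^\sharp$. In this case \eqref{P} is solvable if and only if $0<\alpha\le\alpha^\sharp$.
\end{enumerate}
\end{theorem}

For $N>3k$ we do not know whether \eqref{P} is solvable for every $\alpha\in(\alpha_0,\alpha^\sharp)$. A related transition between nonexistence and multiplicity, for the critical $p$-Laplace equation with a radial coefficient, is studied in \cite{DFS}.

The reduction to one dimension and the comparison with the concentration level follow \cite{DRU,NN,OU}. To go beyond $m$, we first use the inequality of Bliss \cite{Bliss} with its singular weight placed at $\partial B$, as Ioku \cite{Ioku} did for the $p$-Dirichlet integral. This reduces the exclusion of extremals, and of their concentration, to a pointwise inequality. Second, although $|u|^{|x|^\alpha}$ is not monotone in $\alpha$, a monotone function crosses the level $1$ only once. This turns out to give monotonicity of the supremum.

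The paper is organized as follows. Section~\ref{sec2} transfers the inequality to a half-line, and Section~\ref{sec3} solves the resulting extremal problem. Theorems~\ref{thm1} and \ref{thm2} are proved in Section~\ref{sec4}, and Theorem~\ref{thm3} in Section~\ref{sec5}.

\section{The inequality on a half-line}\label{sec2}

Throughout the paper,
\[
p=k+1,\qquad \kappa=\frac2m,\qquad q=k^*=p(1+\kappa),\qquad \ell=\frac Nm=k(1+\kappa)=\frac{kq}{p}.
\]
For $r=|x|$ we write
\[
s=r^{-m}\in[1,\infty),\qquad t=s-1,\qquad a=\frac\alpha m,\qquad \theta=s^{-a}=r^\alpha .
\]
Integrals without limits are taken over $(1,\infty)$. Let $W$ be the space of locally absolutely continuous functions $y$ on $[1,\infty)$ with $y(1)=0$ and $\|y\|:=\|y'\|_{L^p}<\infty$. Define
\[
J_a(y)=\int s^{-1-\ell}|y|^{q+\theta}\ud s,\quad
G_a(y)=\int s^{-1-\ell}\frac{|y|^{q+\theta}}{q+\theta}\ud s,\quad
J_\infty(y)=\int s^{-1-\ell}|y|^{q}\ud s.
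\]
We say that $y\in W$ is \emph{admissible} if $u(x)=-y(|x|^{-m})$ belongs to $\Prad$. For a radial function $u(x)=w(r)$ one has
\begin{equation}\label{radial}
F_j[u]=\frac1N\binom Nj r^{1-N}\big(r^{N-j}(w')^j\big)'.
\end{equation}
Hence every $u\in\Prad$ of finite norm comes from an admissible $y$, and
\begin{equation}\label{transfer}
\|u\|^p_{\Phi^k_0}=\bar c^{\,-k}\|y\|^p,\qquad \int_B|u|^{k^*+|x|^\alpha}\ud x=\frac{\omega_{N-1}}{m}J_a(y).
\end{equation}

We use the following form of the theorem of Bliss \cite{Bliss}. Put
\[
Z(\sigma)=\sigma(1+\sigma^\kappa)^{-1/\kappa},\qquad A=\int_0^\infty (Z')^p\ud\sigma=\ell\int_0^\infty\sigma^{-1-\ell}Z^q\ud\sigma,\qquad K=\frac{A^{-\kappa}}{\ell}.
\]
Then
\begin{equation}\label{bliss}
\int t^{-1-\ell}|y|^q\ud s\le K\|y\|^q\qquad\text{for all }y\in W,
\end{equation}
with equality for the multiples of $y_\lambda(s)=\lambda^{k/p}Z(t/\lambda)$, $\lambda>0$. In particular $J_\infty(y)<K\|y\|^q$ for $y\neq0$. H\"older's inequality gives
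\begin{equation}\label{point}
|y(s)|\le\|y\|\,t^{k/p}.
\end{equation}
Thus $|y|^\theta$ is uniformly bounded when $y$ ranges over a bounded set and $a$ stays away from $0$. It follows that $J_a$ and $G_a$ are of class $C^1$ on $W$ and bounded on bounded sets.

Let $\K$ be the cone of concave nondecreasing functions in $W$. If $y\in W$, let $y^*\in\K$ be the function whose derivative is the decreasing rearrangement of $|y'|$. Then $y^*\ge|y|$ and $\|y^*\|=\|y\|$. So all the variational problems below may be restricted to $\K$.

\begin{lemma}\label{split}
Let $a_n\to a\in(0,\infty)$ and $y_n\rightharpoonup y$ in $W$. Then
\[
J_{a_n}(y_n)=J_a(y)+J_\infty(y_n-y)+o(1),\qquad qG_{a_n}(y_n)=qG_a(y)+J_\infty(y_n-y)+o(1).
\]
If $y_n\in\K$, then also $\|y_n\|^p=\|y\|^p+\|y_n-y\|^p+o(1)$.
\end{lemma}

\begin{proof}
Weak convergence implies pointwise convergence. By \eqref{point} and the mean value theorem in the exponent, the integrands of $J_{a_n}(y_n)-J_\infty(y_n)$ and $qG_{a_n}(y_n)-J_\infty(y_n)$ are bounded by $Cs^{-1-a/2}\log(2s)$ for large $n$. So these differences pass to the limit, and the Brezis--Lieb lemma \cite{BL} for $J_\infty$ gives the first two identities. If the $y_n$ are concave, then $y_n'\to y'$ a.e., and the same lemma gives the third.
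\end{proof}

The logarithmic gain in the second part of the next lemma is the one found in \cite{NN,OU}.

\begin{lemma}\label{test}
{\rm(i)} The functions $\tilde y_\lambda(s)=\lambda^{k/p}\big(Z(s/\lambda)-Z(1/\lambda)\big)$ are admissible. As $\lambda\to\infty$, we have $\tilde y_\lambda\rightharpoonup0$, $\|\tilde y_\lambda\|^p\to A$ and $J_\infty(\tilde y_\lambda)\to KA^{q/p}$.

{\rm(ii)} If $0<a\le1$, then $J_a(cy_\lambda)\ge qG_a(cy_\lambda)>K\|cy_\lambda\|^q$ for large $\lambda$, uniformly for $c$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
(i) Since $Z(s/\lambda)=(1+\lambda^\kappa r^2)^{-m/2}$, admissibility follows from \eqref{radial}. The limits follow from $\tilde y_\lambda\le\lambda^{-1/p}s$, the substitution $s=\lambda\sigma$, and monotone convergence.

(ii) Let $y=cy_\lambda$. We use $q/(q+\theta)\ge e^{-\theta/q}$, $t/s\ge e^{-1/t}$ and $e^x\ge1+x$ to get
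\begin{equation}\label{lower}
qG_a(y)-K\|y\|^q\ge\int t^{-1-\ell}y^q\left[\theta\log y-\frac\theta q-\frac{1+\ell}{t}\right]\ud s .
\end{equation}
Put $t=\lambda\sigma$. Then $t^{-1-\ell}y^q\ud s=c^q\sigma^\kappa(1+\sigma^\kappa)^{-q/\kappa}\ud\sigma$, and $(1+\sigma^{-1})(1+|\log Z|)$ is integrable for this measure. Also $\log y=\frac kp\log\lambda+\log(cZ)$ and $\lambda^a\theta\uparrow\sigma^{-a}$. So the right side of \eqref{lower} equals $c^q(C+o(1))\lambda^{-a}\log\lambda-O(\lambda^{-1})$ with $C>0$.
\end{proof}

\section{An auxiliary extremal problem}\label{sec3}

In view of \eqref{transfer}, we set
\[
\Sigma=\{y\in W\mid \|y\|^p=\bar c^{\,k}\},\qquad V_a=\sup_\Sigma J_a,\qquad V=\sup_\Sigma J_\infty=K\bar c^{\,\ell}.
\]
The last equality follows from \eqref{bliss} and Lemma~\ref{test}(i). For $k=1$ the space $W$ corresponds to $H^1_{0,\mathrm{rad}}(B)$, and $\omega_{N-1}V_a/m$ is the supremum \eqref{DRU}.

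\begin{proposition}\label{prop}
There is $a_*\in(1,1+T+T\log T)$ such that $V_a$ is attained if and only if $a\le a_*$. The function $a\mapsto V_a$ is strictly decreasing on $(0,a_*]$ and equals $V$ on $[a_*,\infty)$.
\end{proposition}

We divide the proof into four steps.

\smallskip
\noindent\textbf{Step 1:} $V_a\ge V$ for all $a$. The inequality is strict for $a\le1$, and $V_a$ is attained whenever it is strict.

\noindent\textbf{Step 2:} If $V_a$ is attained and $0<b<a$, then $V_b>V_a$.

\noindent\textbf{Step 3:} $V_a$ is not attained for $a\ge1+T+T\log T$.

\noindent\textbf{Step 4:} The number $a_*=\sup\{a\mid V_a\text{ is attained}\}$ is greater than $1$, $V_{a_*}$ is attained, and $V_{a_*}=V$.

\smallskip
By Steps 1 and 2, $V_a$ is attained for every $a<a_*$, and $V_a=V$ for $a>a_*$. So the four steps imply the proposition.

\subsection{Proof of Step 1}
Lemmas~\ref{split} and \ref{test}(i) give $V_a\ge V$, and Lemma~\ref{test}(ii) gives $V_a>V$ for $a\le1$. Now suppose that
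\begin{equation}\label{seq}
a_n\to a,\qquad y_n\in\K\cap\Sigma,\qquad y_n\rightharpoonup y,\qquad \liminf_n J_{a_n}(y_n)\ge V_a .
\end{equation}
Let $\xi=\|y\|^p/\bar c^{\,k}\in[0,1]$. Since $q+\theta\ge q$, we have $J_a(y)\le\xi^{q/p}V_a$. By Lemma~\ref{split},
\[
V_a\le J_a(y)+(1-\xi)^{q/p}V\le\big(\xi^{q/p}+(1-\xi)^{q/p}\big)V_a .
\]
As $q>p$, this forces $\xi\in\{0,1\}$. Therefore
\begin{equation}\label{alt}
\text{either $y$ is a maximizer for $V_a$,}\qquad\text{or}\qquad y=0\ \text{ and }\ V_a=V.
\end{equation}
Applying this to a maximizing sequence completes Step 1.

\subsection{Proof of Step 2}
Let $y\in\K\cap\Sigma$ be a maximizer for $V_a$. Then $J_a(y)\ge V>J_\infty(y)$, so $y$ exceeds $1$ somewhere. Choose $s_0>1$ with $y(s_0)=1$, and put $\Lambda=s_0^{a-b}>1$. The functions $\log y$ and $s^{a-b}-\Lambda$ are both nonpositive on $(1,s_0)$ and nonnegative on $(s_0,\infty)$. Hence $s^{-b}\log y\ge\Lambda s^{-a}\log y$, and Bernoulli's inequality gives
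\[
y^{s^{-b}}-1\ge\big(y^{s^{-a}}\big)^\Lambda-1\ge\Lambda\big(y^{s^{-a}}-1\big).
\]
Multiplying by $s^{-1-\ell}y^q$ and integrating, we find
\[
J_b(y)-J_\infty(y)\ge\Lambda\big(J_a(y)-J_\infty(y)\big)>J_a(y)-J_\infty(y).
\]
Thus $V_b\ge J_b(y)>V_a$.

\subsection{Proof of Step 3}
Let $y\in\K\cap\Sigma$ be a maximizer for $V_a$. We claim that at some point $s>1$,
\begin{equation}\label{witness}
s^{-a}\log y(s)>(1+\ell)\log\frac st>\frac{1+\ell}{s}.
\end{equation}
The second inequality always holds. If the first failed everywhere, we would have $s^{-1-\ell}y^{q+\theta}\le t^{-1-\ell}y^q$ for all $s$, with strict inequality where $0<y<1$. Then \eqref{bliss} would give $J_a(y)<V$, contrary to Step 1.

By \eqref{point} and the identity $\frac kp(\vartheta^{-1}-1)=1+\ell$,
\begin{equation}\label{logbound}
\log y\le\frac kp\log(\bar c\,t)\le(1+\ell)\log T+\frac kp\log(Tt).
\end{equation}
Suppose that $a-1\ge T(1+\log T)$, so that $a\ge2$. If $t\le1/T$, then
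\[
s^{-a}\log y\le(1+\ell)\log T\le(1+\ell)\log(s/t).
\]
If $t\ge1/T$, then
\[
\log y\le(1+\ell)(\log T+Tt)\le(1+\ell)(a-1)t\le(1+\ell)s^{a-1}.
\]
In both cases \eqref{witness} fails, which proves Step 3.

\subsection{Proof of Step 4}
For fixed $y$, the function $a\mapsto J_a(y)$ is continuous. So $V_a$ is lower semicontinuous in $a$, and the set $\{a\mid V_a>V\}$ is open. By Step 1 this set contains $1$ and no $a>a_*$. Hence $a_*>1$ and $V_{a_*}=V$.

Take $a_n\uparrow a_*$ with $a_1>1$, and maximizers $y_n\in\K\cap\Sigma$ for $V_{a_n}$. Along a subsequence, \eqref{seq} holds with $a=a_*$. By \eqref{witness} and \eqref{logbound}, there are points $s_n$ with
\[
(1+\ell)s_n^{a_1-1}<\log y_n(s_n)\le\frac kp\log(\bar c\,s_n).
\]
So the $s_n$ are bounded by some $\bar s$, and $y_n(\bar s)\ge y_n(s_n)>1$. The weak limit is therefore nonzero, and it is a maximizer by \eqref{alt}. \qed

\section{$k$-admissible extremals: Proofs of Theorems~\ref{thm1} and \ref{thm2}}\label{sec4}

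The following regularity result is essentially contained in \cite[Section~4]{OU}. We include a short proof.

\begin{lemma}\label{reg}
Let $h\in C[0,1]$ be positive, and let $y\in\K\setminus\{0\}$ be a weak solution in $W$ of
\[
-(|y'|^{k-1}y')'=g,\qquad g=h(\theta)s^{-1-\ell}y^{q-1+\theta}.
\]
Then $y'(s)^k=\int_s^\infty g$, and $y$ is bounded and admissible.
\end{lemma}

\begin{proof}
Testing with $\min\{s,\sigma\}-1$ and differentiating in $\sigma$ gives the formula for $y'$. Let $n(R)=\sup_{s\ge R}s^{-k/p}y(s)$. Since $y'\in L^p$, we have $n(R)\to0$ as $R\to\infty$. As $y^\theta$ is bounded, $y'(s)\le Cn(R)^{(q-1)/k}s^{-1/p}$ for $s\ge R$. Integrating from $R$, we obtain
\[
n(2R)\le2^{-k/p}\big(1+Cn(R)^{(q-p)/k}\big)n(R).
\]
So $n(2^j)$ decays geometrically, and the product $\prod_j(1+Cn(2^j)^{(q-p)/k})$ converges. Hence $2^{jk/p}n(2^j)$ is bounded, and so is $y$.

Now $w(r)=-y(r^{-m})$ satisfies $r^{N-k}(w')^k=\int_0^r\rho^{N-1}\psi(\rho)\ud\rho$, where $\psi\in C[0,1]$ is positive on $[0,1)$. Thus $\zeta=w'/r$ is continuous and positive on $[0,1]$, with $N\zeta(0)^k=\psi(0)$. Moreover $r\zeta'=(\psi-N\zeta^k)/(k\zeta^{k-1})$ is continuous and vanishes at $0$. It follows that $u(x)=w(|x|)$ is in $C^2(\overline B)$. For $j\le k$, the function $r^{N-j}(w')^j=r^{N(1-j/k)}(r^{N-k}(w')^k)^{j/k}$ is nondecreasing. So $F_j[u]\ge0$ by \eqref{radial}.
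\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Put $\alpha_*=ma_*$. If $a\le a_*$, then $V_a$ has a maximizer in $\K$. By the Lagrange multiplier rule it satisfies the equation of Lemma~\ref{reg}, with $h(\theta)$ a positive multiple of $q+\theta$. So it is admissible. If $a>a_*$, then $V_a=V$ is approached by admissible functions, by Lemmas~\ref{split} and \ref{test}(i). In both cases $\U_{k,N,\alpha}=\omega_{N-1}V_a/m$, and likewise $\U_{k,N}=\omega_{N-1}V/m$. The theorem now follows from Proposition~\ref{prop}. \qed

\subsection{Proof of Theorem~\ref{thm2}}
The first bound is part of Proposition~\ref{prop}. For lower bounds we use that $V_a>V$ implies $a<a_*$.

Fix $k$ and let $N\to\infty$. Then $\ell\to k$, $\vartheta\to\vartheta_\infty:=k/(k+p^2)$, and $\log\bar c\sim(N\log N)/(2k)$ by Stirling's formula. So it suffices to show that $\log a_*/\log\bar c\to\vartheta_\infty$, and the upper bound is already proved. Fix $0<\sigma'<\sigma<\vartheta_\infty$ and take
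\[
a=\bar c^{\,\sigma'},\qquad t_1=\bar c^{\,-\sigma},\qquad y=(\bar c\,t_1)^{k/p}\min\{t/t_1,1\}\in\Sigma .
\]
For $t_1\le t\le2t_1$ we have $\theta\ge1-2at_1=1-o(1)$. Hence
\[
J_a(y)\ge3^{-1-\ell}\,t_1(\bar c\,t_1)^{\ell+k/p-o(1)}.
\]
Also $K\le(p/k)^p$, by \eqref{point} and Hardy's inequality. Therefore
\[
\log\frac{J_a(y)}V\ge\Big(\frac kp(1-\sigma)-p\sigma-o(1)\Big)\log\bar c>0
\]
for large $N$. This gives $a_*>\bar c^{\,\sigma'}$, as required.

Now let $k=1$ and $N=3$. Then $m=1$, $\kappa=2$, $\ell=3$, $q=6$, $\bar c=1/(4\pi)$ and $A=3\pi/16$. Write $a=1+\delta$ with $\delta>0$. If $V_a$ is attained, \eqref{witness} and \eqref{logbound} give
\[
4<\sup_{s>0}\frac12s^{-\delta}\log(\bar c\,s)=\frac{(4\pi)^{-\delta}}{2e\delta}.
\]
The right side is less than $3.94$ for $\delta\ge0.042$. So $\alpha_*<1.042$.

For the lower bound take $\delta=0.04$, $\lambda=e^{27}$ and $y=(\bar c/A)^{1/2}y_\lambda\in\Sigma$. With $t=\lambda\sigma$ we have $\log y=L+\log Z(\sigma)$, where $L=\frac12\log\frac{4\lambda}{3\pi^2}\in(12.49,12.5)$. As in \eqref{lower}, $J_a(y)>V$ will follow from
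\[
E:=\int_0^\infty t\theta\,(L+\log Z)\ud\nu>4,\qquad \mathrm{d}\nu=4\sigma(1+\sigma^2)^{-3}\ud\sigma .
\]
In the variable $x=Z^2\in(0,1)$, the probability measure $\nu$ is $2(1-x)\ud x$. We use $t^{-\delta}(1-a/t)\le t\theta\le t^{-\delta}$, $\log Z<0$ and $\int\sigma^{-1-\delta}\ud\nu<5$, and evaluate two beta integrals. With $\Psi=\Gamma'/\Gamma$, this gives
\[
E\ge\lambda^{-\delta}\,\Gamma(0.98)\Gamma(2.02)\Big(L-\frac{\Psi(3)-\Psi(0.98)}2\Big)-\frac{5aL}{\lambda}
>0.339\cdot1.02\cdot(12.49-0.77)-10^{-9}>4 .
\]
Hence $\alpha_*>1.04$. \qed

\section{$k$-admissible solutions of the supercritical equation}\label{sec5}

By \eqref{radial} and Lemma~\ref{reg}, the solutions of \eqref{P} correspond to the bounded positive solutions, vanishing at $s=1$, of
\begin{equation}\label{ode}
y'(s)^k=\int_s^\infty f_a(\sigma,y(\sigma))\ud\sigma,\quad y'>0,\qquad f_a(s,y)=\mu s^{-1-\ell}(y^+)^{q-1+\theta},
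\end{equation}
where $\mu=Nm^{-p}\binom Nk^{-1}$. For $\gamma>0$, equation \eqref{ode} has a unique solution $y_{\gamma,a}$ on $[1,\infty)$ with limit $\gamma$ at infinity. It is concave and depends continuously on $(\gamma,a)$, uniformly in $s$. This follows from the contraction principle near $s=\infty$, where $s^\ell(y')^k$ stays away from zero, and from the usual theory of differential equations elsewhere. Put
\[
\varphi(\gamma,a)=y_{\gamma,a}(1),\qquad D=(\ell/\mu)^{1/(k\kappa)}=\Big(m\binom Nk^{1/k}\Big)^{m/2}.
\]
Thus the solutions of \eqref{P} correspond to the zeros of $\varphi(\cdot,a)$.

\subsection{A priori estimates}
The convexity argument for part (iii) below goes back to Atkinson and Peletier \cite{AP}.

\begin{lemma}\label{apriori}
Let $a\ge1$ and $\varphi(\gamma,a)\le0$. Then $y=y_{\gamma,a}$ satisfies:
\begin{enumerate}
\item[(i)] $y\le\max\{1,(Ds)^{k/p}\}$ and $y\le Ct$, where $C=C(k,N)$;
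\item[(ii)] $a(s_1-1)s_1^{-a}\log y(s_1)>1+\ell$ at some $s_1>1$, and hence $\gamma>e^{1+\ell}$;
\item[(iii)] $y(s)\le e(e/\gamma)^\kappa+D\gamma^{-1/k}s$ for all $s\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Where $y\ge1$, monotonicity and \eqref{ode} give $y'y^{-1-p\kappa/k}\ge D^{-\kappa}s^{-1-\kappa}$. Integration up to infinity proves the first bound. That bound implies $f_a(s,y)\le Cs^{-1-k/p}$, so $y'\le C$.

(ii) Let $s_0\ge1$ be the zero of $y$, and let $F=yf_a(s,y)/(q+\theta)$. For $j\in\{0,1\}$ consider the Pohozaev function
\[
P_j=(s-j)\Big(\frac kp(y')^p+F\Big)-\frac kp\,y(y')^k .
\]
It tends to $0$ at infinity, and differentiation gives
\begin{equation}\label{poh}
P_j'=F\left[\frac{j(1+\ell)}s+\frac kp\theta-a\,\frac{s-j}{s}\,\theta\Big(\log y-\frac1{q+\theta}\Big)\right]\qquad\text{on }(s_0,\infty).
\end{equation}
Since $P_1(s_0)\ge0$, we have $P_1'\le0$ at some $s_1>s_0$. This gives the first inequality in (ii). The second follows because $at\le s^a$.

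(iii) Let $y(\sigma)=e$. On $[\sigma,\infty)$ we have $P_0'<0$, since $a(1-1/q)>k/p$. Hence $P_0>0$ there. Put $X=sy'/y$ and $Y=sf_a(s,y)/(y')^k$. As $F\le yf_a/q$, the inequality $P_0>0$ implies $X+Y/\ell>1$. The derivative of $y^{-\kappa}$ with respect to $s^{-\kappa}$ is $h=(s/y)^{1+\kappa}y'$, and
\[
sh'/h=(1+\kappa)(1-X-Y/\ell)<0,\qquad h(\infty)=D^{-\kappa}\gamma^{\kappa/k}.
\]
So $y^{-\kappa}$ is a convex function of $s^{-\kappa}\in[0,\sigma^{-\kappa}]$. Its tangent line at $0$ gives $y\le D\gamma^{-1/k}s$ for $s\ge\sigma$. In particular $e/\sigma\le D\gamma^{-1/k}$. Its tangent line at $\sigma^{-\kappa}$ gives $X(\sigma)\ge1-(e/\gamma)^\kappa$. For $s\le\sigma$, the concavity of $y$ now yields
\[
y(s)\le e\big[1-X(\sigma)(1-s/\sigma)\big]\le e(e/\gamma)^\kappa+es/\sigma ,
\]
which completes the proof.
\end{proof}

\begin{corollary}\label{cor}
In Lemma~\ref{apriori} we have $a\le C(k,N)$. If $a\ge a'>1$, then $s_1$ and $\gamma$ are bounded in terms of $k$, $N$ and $a'$. Consequently, if $a>1$ and $\varphi(\cdot,a)$ takes a negative value, then \eqref{P} has at least two solutions.
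\end{corollary}

\begin{proof}
By (i) and (ii), $s_1\ge1+1/C$ and $1+\ell<as_1^{1-a}\log(Cs_1)$. This bounds $a$, and it bounds $s_1$ if $a\ge a'$. Since $y(s_1)>1$, part (iii) then bounds $\gamma$. So for $a>1$ we have $\varphi(\gamma,a)>0$ both for small and for large $\gamma$. The last assertion follows by continuity.
\end{proof}

\subsection{Ground states: Proof of (a)}
In the variable $s$, the functional $\mathcal I$ becomes $\bar c^{\,-k}I_a$, where $I_a(y)=\frac1p\|y\|^p-\mu G_a(y)$. On each ray, $I_a$ has a unique, nondegenerate maximum point, and it lies on
\[
\mathcal N_a=\{y\in W\setminus\{0\}\mid\|y\|^p=\mu J_a(y)\}.
\]
Set
\[
c_a=\inf_{\mathcal N_a}I_a,\qquad d_\infty=(\mu K)^{-1/\kappa},\qquad c_\infty=\max_{\tau>0}\Big(\frac{\tau^p}p-\mu K\frac{\tau^q}q\Big)=\Big(\frac1p-\frac1q\Big)d_\infty .
\]
The multipliers that bring $y_\lambda$ (for $a\le1$) or $\tilde y_\lambda$ to $\mathcal N_a$ stay in a compact subset of $(0,\infty)$ as $\lambda\to\infty$. So Lemmas~\ref{split} and \ref{test} show that $c_a\le c_\infty$ for all $a$, and that $c_a<c_\infty$ for $a\le1$. As in \cite{BN}, compactness holds below $c_\infty$. We need the following version of this fact.

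\begin{lemma}\label{nehari}
Let $a_n\to a\in(0,\infty)$ and $y_n\in\K\cap\mathcal N_{a_n}$, with $I_{a_n}(y_n)\to c\le c_a$. Then a subsequence converges weakly to some $y$. Either $y$ is a minimizer for $c_a$, or $y=0$ and $c=c_\infty$.
\end{lemma}

\begin{proof}
On $\mathcal N_a$, the functional $I_a$ coincides with
\[
H_a(y)=\Big(\frac1p-\frac1q\Big)\|y\|^p+\frac\mu q\big(J_a(y)-qG_a(y)\big).
\]
Both terms are nonnegative and increasing along rays. So $\|y_n\|$ is bounded. It also stays away from $0$, since $J_{a_n}(y)\le C\|y\|^q$ for $\|y\|\le1$. Along a subsequence, $y_n\rightharpoonup y$, $\|y_n-y\|^p\to d$, and $\mu J_\infty(y_n-y)\to d'\le\mu Kd^{1+\kappa}$. Lemma~\ref{split} gives
\[
\|y\|^p+d=\mu J_a(y)+d',\qquad c=H_a(y)+\Big(\frac1p-\frac1q\Big)d .
\]
If $y\ne0$ and $\|y\|^p\le\mu J_a(y)$, then $\tau y\in\mathcal N_a$ for some $\tau\le1$. Thus $c_a\le H_a(\tau y)\le H_a(y)\le c\le c_a$, so $\tau=1$ and $y$ is a minimizer. Otherwise $0<d\le d'$, which forces $d\ge d_\infty$. Then $c_\infty\ge c\ge H_a(y)+c_\infty$, so $y=0$ and $c=c_\infty$.
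\end{proof}

In particular $c_a$ is attained if $c_a<c_\infty$. A minimizer in $\K$ is a critical point of $I_a$, because $J_a'(y)y\ge qJ_a(y)$ makes the Lagrange multiplier vanish. By Lemma~\ref{reg} it gives a ground state. If $c_a$ is not attained, then $c_a=c_\infty$, and this level is approached by the admissible functions of Lemma~\ref{test}(i). Hence \eqref{P} has a ground state if and only if $c_a$ is attained.

\begin{lemma}\label{mono}
If $c_a$ is attained and $1\le b<a$, then $c_b<c_a$.
\end{lemma}

\begin{proof}
Let $y\in\K$ be a minimizer for $c_a$, and put $M(b)=\max_{\tau>0} I_b(\tau y)$. This function is $C^1$ by the implicit function theorem, and $M(a)=c_a\le c_\infty$. So it suffices to prove that $M'(b)>0$ whenever $b\ge1$ and $M(b)\le c_\infty$.

Let $z$ be the positive multiple of $y$ in $\mathcal N_b$, and write $\theta=s^{-b}$. From $H_b(z)\le c_\infty$ we get $\|z\|^p\le d_\infty$. By \eqref{bliss},
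\[
\int t^{-1-\ell}z^q\ud s\le K\|z\|^q\le\mu^{-1}\|z\|^p=J_b(z).
\]
Since $(s/t)^{1+\ell}>e^{1/s}>e^{\theta/q}$, the function $\rho=s^{-1-\ell}z^q(z^\theta-e^{\theta/q})$ has positive integral. It is nonpositive before, and nonnegative after, a point $s_0>1$ where $z=e^{1/q}$. We use $xe^x\ge e^x-1$ with $x=\theta(\log z-1/q)$, and the fact that $\log s/(q+\theta)$ increases, to obtain
\[
\frac{M'(b)}\mu=\int \frac{\log s}{q+\theta}\,s^{-1-\ell}z^{q+\theta}\,\theta\Big(\log z-\frac1{q+\theta}\Big)\ud s
\ge\int\frac{\log s}{q+\theta}\,\rho\ud s\ge\frac{\log s_0}{q+s_0^{-b}}\int\rho\ud s>0.\qedhere
\]
\end{proof}

Let $a_0=\sup\{a\mid c_a\text{ is attained}\}$ and $\alpha_0=ma_0$. The function $a\mapsto c_a$ is upper semicontinuous, being an infimum of continuous functions, and $c_1<c_\infty$. Hence $a_0>1$, while $a_0<\infty$ by Corollary~\ref{cor}. By Lemma~\ref{mono}, $c_a<c_\infty$ for all $a<a_0$, so $c_a$ is attained for these $a$.

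Finally take $a_n\uparrow a_0$ and minimizers $y_n\in\K$ for $c_{a_n}$. By Lemma~\ref{apriori}(ii) and Corollary~\ref{cor}, $y_n(\bar s)>1$ for a fixed $\bar s$ and large $n$. So no weak limit is zero. Since $\limsup_n c_{a_n}\le c_{a_0}$, Lemma~\ref{nehari} shows that $c_{a_0}$ is attained. This proves (a).

\subsection{Proof of (b) and (c)}
Let $1<a<a_0$, and choose $y$ with $\max_\tau I_a(\tau y)<c_\infty$. The same inequality holds after translating $y$ to the right by a small $\eta>0$. So the level analogous to $c_a$, for functions vanishing on $[1,1+\eta]$, is below $c_\infty$. The proofs of Lemma~\ref{nehari} and of the first part of Lemma~\ref{reg} apply unchanged on $[1+\eta,\infty)$. They give a bounded positive solution of \eqref{ode} on $(1+\eta,\infty)$ that vanishes at $1+\eta$. Thus $\varphi(\gamma,a)<0$ for some $\gamma$, and (b) follows from Corollary~\ref{cor}.

Let $a^\sharp$ be the supremum of those $a$ for which $\varphi(\cdot,a)$ has a zero, and put $\alpha^\sharp=ma^\sharp$. Then $a_0\le a^\sharp<\infty$. For $a$ near $a^\sharp$ the zeros lie in a fixed compact subset of $(0,\infty)$, by Lemma~\ref{apriori}(ii) and Corollary~\ref{cor}. So $\varphi(\cdot,a^\sharp)$ has a zero, which proves (c).

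\subsection{The case $N\le3k$: Proof of (d)}
We use the following comparison principle, which holds in all dimensions.

\begin{lemma}\label{comp}
Let $b>0$ and $s_z\ge1$. Let $z\in C^1[s_z,\infty)$ be bounded, with $z(s_z)=0$, $z'>0$ and $z'(s)^k=\int_s^\infty g$, where $g$ is continuous and positive on $(s_z,\infty)$. Suppose that
\[
\Omega(s)=\frac{\log\big(f_b(s,z)/g\big)}{q-p+s^{-b}}
\]
is strictly decreasing on $(s_z,\infty)$ and has a finite limit at infinity. Then $y_{\gamma,b}(s_z)\le0$ for some $\gamma>0$.
\end{lemma}

\begin{proof}
Suppose instead that every $y=y_{\gamma,b}$ is positive on $[s_z,\infty)$. Put
\[
R=\frac{zy'}{yz'},\qquad E=\Omega+\log\frac yz .
\]
By the hypothesis on $\Omega$, $s^{1+\ell}g$ has a finite positive limit at infinity. It follows from \eqref{ode} that $R$ is jointly continuous for $\gamma>0$ and $s\in[s_z,\infty]$, with $R(s_z)=0$ and $R(\infty)^k=e^{(q-p)E(\infty)}$. As $\gamma\to0$ we have $R=O(\gamma^{(q-p)/k})$ uniformly in $s$, whereas $R(\infty)>1$ for large $\gamma$. So we may fix $\gamma$ with $\max R=1$, attained at some $s_1\in(s_z,\infty]$.

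Since $R\le1$, the quotient $y/z$ is nonincreasing, and so $E$ is strictly decreasing. The equations for $y$ and $z$ give
\[
(\log R)'=\frac{z'}z(1-R)+\frac{g}{k(z')^k}\Big(1-R^{-k}e^{(q-p+s^{-b})E}\Big).
\]
Whether $s_1$ is finite or not, we conclude that $E(s_1)=0$. Hence $E>0$ on $(s_z,s_1)$, and there $(z\log R)'<z'(\log R+1-R)\le0$. This is impossible, because $z\log R$ is nonpositive and tends to $0$ at $s_1$.
\end{proof}

Now assume $N\le3k$. Then $m\le1$ and $\kappa\ge2$. Using $\binom Nk\le(eN/k)^k$, we get
\[
1+\ell\ge3k+1\ge4,\qquad q-p\ge4,\qquad \frac pk(1+\ell)\ge8,\qquad D\le\sqrt{3e}.
\]
Let $a=a^\sharp$, and let $y=y_{\gamma,a}$ be a solution with $y(1)=0$. By Lemma~\ref{apriori}(i),(ii) and $at\le s^a$,
\[
8<\log\sqrt{3e}+as_1^{1-a}\log s_1<1.05+\frac{a}{e(a-1)}.
\]
Hence $1/a>0.947$, and in particular $a<1.06$. Define $S_0$ by $y(S_0)=1$. Lemma~\ref{apriori}(ii),(iii) give $1\le e^{-5}+\sqrt{3e}\,e^{-3}S_0$, so $S_0>6$.

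Fix $1<b<a$ and set
\[
\epsilon=\frac ab-1,\qquad s_0=S_0^{1+\epsilon},\qquad \lambda=\frac{s_0+\epsilon}{S_0}>1,\qquad S=\frac{s+\epsilon}{\lambda},\qquad z(s)=y(S).
\]
Then $z(s_0)=1$, and $z$ vanishes at $s_z=\lambda-\epsilon\ge1+\epsilon(\log S_0-1)>1$. We will check that Lemma~\ref{comp} applies to $z$, with $g=\lambda^{-p}f_a(S,z)$. It then gives $\varphi(\gamma',b)<0$ for some $\gamma'$, and (d) follows from Corollary~\ref{cor} and (a).

From now on write
\[
\theta=s^{-b},\qquad Q=q-p+\theta,\qquad \chi=\frac\theta Q\le\frac15,\qquad L=\log z,\qquad \beta=1-s^bS^{-a}.
\]
Then
\begin{equation}\label{Omega}
\Omega=\chi\beta L+\frac{(1+\ell)\log(1+\epsilon/s)}{Q}-\frac{k\kappa\log\lambda}{Q}.
\end{equation}
This has a finite limit at infinity, and its last term, taken with its sign, is decreasing. Let a dot denote $s\,\mathrm d/\mathrm ds$. We have
\[
\dot\chi=-b\chi(1-\chi),\qquad \dot\beta=b\epsilon(1-\beta)\frac{s-1}{s+\epsilon}>0,\qquad\beta(s_0)=0.
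\]
If $\Omega_2$ denotes the middle term in \eqref{Omega}, then
\begin{equation}\label{Om2}
Q\dot\Omega_2=(1+\ell)\Big[b\chi\log\Big(1+\frac\epsilon s\Big)-\frac\epsilon{s+\epsilon}\Big]\le-(1+\ell)\frac{b\epsilon}s\Big(\frac1a-\chi\Big)<0 .
\end{equation}
On $(s_z,s_0)$ the functions $\chi$, $-\beta$ and $-L$ are positive and decreasing. So $\Omega$ is strictly decreasing there.

For $s>s_0$ put $\xi=\log(s/s_0)$. Then $\chi\le e^{-\xi}/24$, so $\chi\xi<1/60$, and \eqref{Om2} gives $Q\dot\Omega_2<-3b\epsilon/s$. The concavity of $z$, used on $[s_z,s]$ and on $[s_0,s]$, yields
\[
\dot L\le\frac s{s-s_z}\le\frac{S_0}{S_0-1}\le\frac65,\qquad
\dot L\le\frac{1-e^{-L}}{1-e^{-\xi}}\le1-e^{-L}+\frac L\xi .
\]
In particular $\xi\ge\frac56L$. Moreover $\frac56\le\frac{s-1}{s+\epsilon}\le1$, so that $\frac56b\epsilon\xi\le-\log(1-\beta)\le b\epsilon\xi$. It follows that
\[
\beta\le b\epsilon\xi,\qquad \dot\beta\le b\epsilon(1-\beta)\le\frac{6\beta}{5\xi}.
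\]
Combining these bounds with $b>1$, we obtain
\begin{align*}
\frac Q\theta\,(\chi\beta L)^{\textstyle\cdot}&=\dot\beta L+\beta\dot L-b(1-\chi)\beta L
\le\frac\beta\xi\Big[\Big(\frac{11}5+\chi\xi\Big)L-\xi\big(L-1+e^{-L}\big)\Big]\\
&\le\frac\beta\xi\,L\Big(3.05-\frac56L\Big)<3b\epsilon .
\end{align*}
Since $\theta\le1/s$, we conclude that $\dot\Omega<0$ on $(s_0,\infty)$. Thus Lemma~\ref{comp} applies, and the proof of Theorem~\ref{thm3} is complete. \qed

\end{document}
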